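\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\IND}{\mathbf 1}
\newcommand{\tmix}{T_{\rm mix}}
\newcommand{\tv}{\textsc{tv}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of optimal mixing\\ for the Swendsen-Wang dynamics on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanca, Caputo, Parisi, Sinclair and Vigoda proved that under \emph{strong spatial mixing (SSM)} the \emph{Swendsen-Wang} dynamics for the ferromagnetic Potts model mixes in $\Theta(\log n)$ steps on an $n$-vertex cube of $\Z^d$, whatever the boundary condition. We give a short proof of both bounds that starts from the definition of SSM. A step of the dynamics never reads the spins in a certain random union of boxes of bounded size. By a surface-to-volume estimate, averaging a density over these boxes contracts, on average, the Lipschitz constant of its logarithm. This forces relative entropy to decay at a constant rate. No entropy factorization, log-Sobolev inequality or recursion over scales is needed as an input. The lower bound is a second moment computation for two chains started from independent equilibrium samples.
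\end{abstract}

\section{Introduction}

The ferromagnetic Potts model on a finite graph $G=(V,E)$, with $q\ge2$ colors and inverse temperature $\beta>0$, gives a configuration $\sigma\in[q]^V$ the probability
\begin{equation}\label{eq:gibbs}
\mu(\sigma)\;\propto\;\exp(\beta|M(\sigma)|),
\end{equation}
where $M(\sigma)$ is the set of edges whose two endpoints have the same spin. Our graph is the cube $V=\{0,\dots,\ell\}^d\subset\Z^d$, and $n=|V|$. A \emph{boundary condition} fixes the spins on a set $U$ of boundary vertices, possibly empty. We write $\Omega$ for the set of configurations that respect it, and restrict $\mu$ to $\Omega$.

The \emph{Swendsen-Wang (SW)} dynamics~\cite{SW} samples from $\mu$ by recoloring whole clusters. With $p=1-e^{-\beta}$, one step from $\sigma$ can be generated as follows:
\begin{enumerate}
\item Draw $\omega\subseteq E$ by including each edge independently with probability $p$, and draw independent uniform colors $s=(s_v)_{v\in V}$.
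\item Set $A=\omega\cap M(\sigma)$. The connected components of $(V,A)$ are called \emph{clusters}.
\item Clusters that meet $U$ keep their color. Any other cluster receives the color $s_v$ of its lexicographically first vertex $v$.
\end{enumerate}
Let $P$ be the transition matrix and $\tmix$ the mixing time of this chain.

\emph{Strong spatial mixing (SSM)} asks that the influence of a boundary spin decay exponentially with distance; see Definition~\ref{def:ssm}. Under this condition a spectral gap estimate gives $\tmix=O(n)$~\cite{BCSV}. The correct order was found by Blanca, Caputo, Parisi, Sinclair and Vigoda, and our purpose is to give a simpler proof of their theorem. A \emph{density} is a function $f\ge0$ on $\Omega$ with $\mu[f]=1$, and its entropy is $\Ent(f)=\mu[f\log f]$.

\begin{theorem}[\cite{BCPSV}]\label{thm:main}
Fix $d\ge1$, $q\ge2$ and $\beta>0$ such that SSM holds. There are constants $c_1,c_2,\delta>0$ such that, for every $\ell\ge2$ and every boundary condition,
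\[
c_1\log n\;\le\;\tmix\;\le\;c_2\log n,
\]
and $\Ent(Pf)\le(1-\delta)\Ent(f)$ for every density $f$.
\end{theorem}

The upper bound in~\cite{BCPSV} has two layers. The first is the even/odd factorization of entropy, which Caputo and Parisi~\cite{CP} derive from SSM by a two-stage recursion. The second converts it into a factorization in the joint space of spins and edges. Later work reached other graphs through spectral independence~\cite{BCCPSV} and localization schemes~\cite{CJMYZ}, under different hypotheses. Most recently, Blanca, Gheissari, Park and Zhang~\cite{BGPZ} compared the modified log-Sobolev constants of the SW and Glauber dynamics on all graphs of bounded degree. On the lattice, this reduces the upper bound to the classical log-Sobolev inequality under SSM~\cite{SZ,MO}. The standard short proof of that inequality combines a two-block factorization with a recursion over scales~\cite{Cesi}.

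The proof below passes through none of these results, and its upper bound uses SSM at one fixed scale. Besides elementary probability, we quote only the Edwards-Sokal coupling, Pinsker's inequality and, for the lower bound, the FKG inequality.

\subsection{Hidden sets and Lipschitz contraction}

For $S\subseteq V$, let $\mu_Sf=\mu[f\mid\sigma_{V\setminus S}]$ be the average of $f$ over the spins in $S$. For $g:\Omega\to\R$, let $\nabla_ug$ be the maximum of $g(\sigma')-g(\sigma)$ over all $\sigma,\sigma'\in\Omega$ that agree off the vertex $u$, and put
\[
\Lip(g)=\max_{u\in V}\nabla_ug,\qquad T_Sg=\log\mu_S(e^g).
\]
When $S$ is random, $\E[T_Sg]$ denotes the function on $\Omega$ obtained by averaging over $S$.

\begin{definition}
A random set $S\subseteq V$ is \emph{hidden} if it can be coupled with the percolation $\omega$ so that no edge of $\omega$ has an endpoint in $S$. For $\lambda\ge0$, it is \emph{$\lambda$-contracting} if
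\[
\Lip\big(\E[T_Sg]\big)\le\lambda\Lip(g)\qquad\text{for all }g:\Omega\to\R.
\]
\end{definition}

The entropy decay in Theorem~\ref{thm:main} is the combination of three lemmas.

\begin{lemma}\label{lem:hidden}
If $S$ is hidden, then $\Ent(Pf)\le\E[\Ent(\mu_Sf)]$ for every density $f$.
\end{lemma}

\begin{lemma}\label{lem:lip}
If $S$ is $\lambda$-contracting, then $\E[\Ent(\mu_Sf)]\le\lambda\Ent(f)$ for every density $f$.
\end{lemma}

\begin{lemma}\label{lem:exists}
Under SSM there is a constant $\delta>0$ such that every cube, with every boundary condition, has a random subset that is both hidden and $(1-\delta)$-contracting.
\end{lemma}

Lemma~\ref{lem:hidden} is an instance of data processing. It is close in spirit to the isolated vertices dynamics of~\cite{BCSV} and to the comparison of a channel with an erasure channel~\cite{PW}. The principle behind Lemma~\ref{lem:lip} is due to Caputo, M\"unch and Salez~\cite{CMS} and to Caputo and Salez~\cite{CS}, following M\"unch~\cite{Munch}. Their theorems are stated under curvature hypotheses, so we prove the form needed here, using the alternating maximization of Arimoto and Blahut~\cite{Arimoto,Blahut}.

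The main point of this paper is Lemma~\ref{lem:exists}. It shows that the surface-to-volume count familiar from path coupling for block dynamics~\cite{DSVW,BCSV} remains valid for the nonlinear operator $T_S$. Gradient bounds for averages over separated boxes go back, in a different form, to Stroock and Zegarlinski~\cite{SZ}.

\subsection{The lower bound}

The lower bound in~\cite{BCPSV} adapts the method of Hayes and Sinclair~\cite{HS}. We keep three of its ideas: a coupling with independent chains in small cubes, monochromatic edges as observables (see also~\cite{LS}), and spectral convexity. We dispense with its shattered configurations, its conditioned initial distributions, and the comparison of the global equilibrium with the local ones. We start two chains from independent samples of $\mu$ and compare them with each other, so clusters need only be controlled in equilibrium. There SSM suffices, and the sharpness theorem of~\cite{DRT}, which is used in~\cite{BCPSV}, is not needed.

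\medskip\noindent
\textbf{Organization of the paper:}
Section~\ref{sec:background} collects the standard facts we use. Lemmas~\ref{lem:hidden} and~\ref{lem:lip} are proved in Section~\ref{sec:entropy}. Section~\ref{sec:contraction} proves Lemma~\ref{lem:exists} and the upper bound, and Section~\ref{sec:lower} proves the lower bound.

\section{Background}\label{sec:background}

\subsection{Strong spatial mixing}

For a box $Q\subset\Z^d$, let $\partial Q$ be the set of vertices of $Q$ that have a neighbor in $\Z^d\setminus Q$. A boundary condition for $Q$ is a map $\psi:U\to[q]$ on an arbitrary subset $U\subseteq\partial Q$. We write $\mu_Q^\psi$ for the measure~\eqref{eq:gibbs} on $Q$ conditioned to agree with $\psi$. We also set $\Lambda_r(v)=v+\{-r,\dots,r\}^d$. The following definition is that of~\cite{BCPSV}.

\begin{definition}\label{def:ssm}
SSM holds if there are $a,b>0$ with the following property. For every cube $Q$, every $B\subseteq Q$, and any two boundary conditions $\psi,\psi'$ for $Q$ that differ only in the spin of one vertex $u$, the marginals of $\mu_Q^\psi$ and $\mu_Q^{\psi'}$ on $B$ are within total variation distance $be^{-a\dist(u,B)}$, where $\dist$ is the $\ell^1$ distance.
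\end{definition}

We only use the following consequence, obtained by changing one boundary spin at a time. If two boundary conditions $\psi,\psi'$ for a cube $Q$ are defined on the same set and differ only at distance at least $r$ from $v\in Q$, then
\begin{equation}\label{eq:ssm}
\big\|\mu_Q^\psi(\sigma_v\in\cdot)-\mu_Q^{\psi'}(\sigma_v\in\cdot)\big\|_\tv\le|Q|\,be^{-ar}.
\end{equation}
All constants below depend only on $d,q,\beta,a,b$.

\subsection{The joint measure, mixing time and entropy}

Let $\sigma\sim\mu$, and let $A$ and $\sigma'$ be the edge set and the new configuration produced by one SW step. The pair $(\sigma,A)$ has the Edwards-Sokal law~\cite{ES}
\begin{equation}\label{eq:ES}
\nu(\sigma,A)\;\propto\;p^{|A|}(1-p)^{|E\setminus A|}\,\IND(A\subseteq M(\sigma)),\qquad\sigma\in\Omega,
\end{equation}
and step~3 samples from $\nu(\cdot\mid A)$. Hence $\sigma$ and $\sigma'$ are independent and identically distributed given $A$. In particular $P$ is reversible with respect to $\mu$, and for all $f:\Omega\to\R$,
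\begin{equation}\label{eq:psd}
\mu[f\,Pf]=\nu\big[\nu[f\mid A]^2\big].
\end{equation}

The mixing time $\tmix$ is the least $t$ such that $\|P^t(x,\cdot)-\mu\|_\tv\le1/4$ for all $x\in\Omega$. Pinsker's inequality states that $2\|f\mu-\mu\|_\tv^2\le\Ent(f)$ for every density $f$. Finally, if $f_1$ and $f_2$ are positive densities, then $\log x\le x-1$ gives
\begin{equation}\label{eq:var}
\mu[f_1\log f_2]\le\Ent(f_1).
\end{equation}

\section{Contraction implies entropy decay: proofs of Lemmas~\ref{lem:hidden} and~\ref{lem:lip}}\label{sec:entropy}

Both proofs are valid on any finite graph, with any set $U$ of fixed spins.

\begin{proof}[Proof of Lemma~\ref{lem:hidden}]
Take $\sigma\sim\mu$, the colors $s$ and the pair $(S,\omega)$ to be independent, and let $\sigma'$ be the outcome of the SW step. No edge of $\omega$ meets $S$, so $A$ and $\sigma'$ are functions of $(S,\omega,s,\sigma_{V\setminus S})$. The conditional expectation of $f(\sigma)$ given these variables is $\mu_Sf(\sigma)$. By reversibility and the tower property,
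\[
Pf(\sigma')=\E[f(\sigma)\mid\sigma']=\E[\mu_Sf(\sigma)\mid\sigma'].
\]
Now apply Jensen's inequality for $x\log x$ and take expectations.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lip}]
Fix $\kappa>\lambda$ and set $\Psi(f)=\E[\Ent(\mu_Sf)]-\kappa\Ent(f)$. By continuity in $f$ and $\kappa$, it suffices to show that $\Psi(f)\le0$ for every positive density $f$. Given such an $f$, define a new positive density $f'$ by
\[
h=\E[\log\mu_Sf],\qquad Z=\mu[e^{h/\kappa}],\qquad f'=e^{h/\kappa}/Z.
\]
The function $\log\mu_Sf$ does not depend on the spins in $S$. Therefore two applications of~\eqref{eq:var} give
\begin{align*}
\E[\Ent(\mu_Sf)]&=\mu[fh]=\kappa\,\mu[f\log f']+\kappa\log Z\le\kappa\Ent(f)+\kappa\log Z,\\
\E[\Ent(\mu_Sf')]&\ge\E\big[\mu[(\mu_Sf')\log\mu_Sf]\big]=\mu[f'h]=\kappa\Ent(f')+\kappa\log Z.
\end{align*}
Thus $\Psi(f)\le\kappa\log Z\le\Psi(f')$. On the other hand $h=\E[T_S\log f]$, so
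\[
\Lip(\log f')\le(\lambda/\kappa)\Lip(\log f).
\]
The iterates $f,f',f'',\dots$ are densities whose logarithms have Lipschitz constants tending to $0$, so they converge to the constant $1$. Since $\Psi$ does not decrease along this sequence, $\Psi(f)\le\Psi(1)=0$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:hidden} also gives the result of~\cite{BCPSV} for bipartite graphs, which we do not need. Let $G$ have maximum degree $\Delta$ and sides $V_1,V_2$, and write $\mathcal D(S)=\Ent(f)-\Ent(\mu_Sf)$. Let $S$ be the set of vertices of $V_i$ that are isolated in $\omega$. The spins in $V_i$ are independent given the others, so Shearer's inequality (see~\cite{CP}) gives $\E[\mathcal D(S)]\ge\mathcal D(V_i)\min_{v\in V_i}\Pr(v\in S)$. Hence $\Ent(f)-\Ent(Pf)\ge e^{-\beta\Delta}\mathcal D(V_i)$ for $i=1,2$. The even/odd factorization $\Ent(f)\le C(\mathcal D(V_1)+\mathcal D(V_2))$ therefore implies entropy decay with $\delta=e^{-\beta\Delta}/(2C)$.
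\end{remark}

\section{Lipschitz contraction under SSM}\label{sec:contraction}

\subsection{Proof of Lemma~\ref{lem:exists}}

\noindent\textbf{Overview.}
We cut $V$ into cells of side about $L$ along a randomly shifted grid, and let $S$ consist of some of the cells that $\omega$ misses. Averaging over a cell removes the dependence on each of its spins. We show that it amplifies the dependence on an adjacent spin by a factor much smaller than $\sqrt L$. A given vertex lies on the grid with probability $O(1/L)$, so the gain exceeds the loss.

\medskip
We begin with three properties of $T_S$, valid for every $S\subseteq V$:
\begin{enumerate}
\item[(a)] $\|T_Sg-T_Sh\|_\infty\le\|g-h\|_\infty$;
\item[(b)] if $u\in S$, then $\nabla_uT_Sg=0$;
\item[(c)] if $u\notin S$ has no neighbor in $S$, then $\nabla_uT_Sg\le\nabla_ug$.
\end{enumerate}
The first two are immediate from the definition. The third holds because the conditional law of the spins in $S$ does not depend on $\sigma_u$.

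For an integer $r\ge1$, put $K=3(2r+1)^d$ and $L=r^{3d}$. We fix $r$ so large that
\begin{equation}\label{eq:r}
L\ge2r,\qquad 2(2L)^d\,e^{2\beta}\,be^{-ar}\le1,\qquad \frac dL\,(1+2K^2)\le\frac12,
\end{equation}
and we set $\theta=(1-p)^{d(3L)^d}$ and $\delta=\theta/2$. If $\ell<3L$, take $S=V$ when $\omega=\emptyset$ and $S=\emptyset$ otherwise. This set is hidden, and it is $(1-\theta)$-contracting since $\Pr(\omega=\emptyset)\ge\theta$. From now on $\ell\ge3L$.

\medskip\noindent\textbf{The cells.}
Let $z$ be uniform on $\{0,\dots,L-1\}$ and independent of $\omega$, and let
\[
W=\{k\in\Z:\ L\le k\le\ell-L,\ k\equiv z\ (\mathrm{mod}\ L)\}.
\]
The \emph{grid} consists of the vertices of $V$ with at least one coordinate in $W$. It contains any given vertex with probability at most $d/L$. The connected components of the rest of $V$ are boxes, which we call \emph{cells}. A grid vertex has at most two neighbors off the grid, so it is adjacent to at most two cells.

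Consecutive points of $W\cup\{0,\ell\}$ are at distance between $L$ and $2L-1$. Each cell $C$ is obtained from a product $\overline C$ of closed intervals between such points by deleting the grid vertices. Thus $|\overline C|\le(2L)^d$, we have $\overline C\setminus C\subseteq\partial\overline C$, and every edge of $G$ that meets $C$ lies inside $\overline C$. The next lemma is the only use of SSM in the upper bound. We prove it in Section~\ref{sec:cell}.

\begin{lemma}\label{lem:cell}
For every cell $C$ and every $g:\Omega\to\R$, we have $\Lip(T_Cg)\le K\Lip(g)$.
\end{lemma}

\noindent\textbf{The hidden set.}
Given $z$, the event that no edge of $\omega$ meets the cell $C$ has some probability $\theta_C\ge\theta$. When this event occurs, \emph{select} $C$ with probability $\theta/\theta_C$. Each cell is then selected with probability exactly $\theta$, and the union $S$ of the selected cells is hidden. No edge joins two different cells, so their spins are independent given the grid. Hence $T_S$ is the composition, in any order, of the operators $T_C$ of the selected cells.

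Fix a vertex $u$ and a function $g$, and condition on $z$. If $u$ lies in a cell, then (b) applies when that cell is selected and (c) applies when it is not. Therefore
\[
\E[\nabla_uT_Sg\mid z]\le(1-\theta)\Lip(g).
\]
If $u$ lies on the grid, let $S_u$ be the union of the selected cells adjacent to $u$. By (c),
\[
\nabla_uT_Sg=\nabla_uT_{S\setminus S_u}T_{S_u}g\le\nabla_uT_{S_u}g.
\]
The right side is at most $\Lip(g)$ if $S_u=\emptyset$, and is always at most $K^2\Lip(g)$ by Lemma~\ref{lem:cell}. Since $S_u$ is nonempty with probability at most $2\theta$,
\[
\E[\nabla_uT_Sg\mid z]\le(1+2\theta K^2)\Lip(g).
\]
Averaging over $z$ and using~\eqref{eq:r}, we obtain
\[
\nabla_u\E[T_Sg]\le\E[\nabla_uT_Sg]\le\Big(1-\theta+\frac dL\,\theta\,(1+2K^2)\Big)\Lip(g)\le(1-\delta)\Lip(g).
\]
This proves Lemma~\ref{lem:exists}.\qed

\subsection{Proof of the upper bound in Theorem~\ref{thm:main}}

Lemmas~\ref{lem:hidden}, \ref{lem:lip} and~\ref{lem:exists} give $\Ent(Pf)\le(1-\delta)\Ent(f)$ for every density $f$. Take $f=\IND_x/\mu(x)$. Then $\Ent(f)=\log(1/\mu(x))\le n(\log q+\beta d)$, and $P^t(x,\cdot)$ has density $P^tf$ by reversibility. Pinsker's inequality yields
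\[
2\|P^t(x,\cdot)-\mu\|_\tv^2\le(1-\delta)^t\,n(\log q+\beta d),
\]
so $\tmix\le c_2\log n$.\qed

\subsection{Proof of Lemma~\ref{lem:cell}}\label{sec:cell}

By (b) and (c), we only need to bound $\nabla_uT_Cg$ when $u\notin C$ has a neighbor $v\in C$. This neighbor is unique because $C$ is a box. Let $\sigma,\sigma'\in\Omega$ agree off $u$, and let $\pi,\pi'$ be the conditional laws of the spins in $C$ given $\sigma$, respectively $\sigma'$, outside $C$. Only the weight of the edge $uv$ differs between them. Hence $\pi'=\varphi\,\pi$, where $\varphi$ depends only on the spin at $v$, $\pi[\varphi]=1$ and $0<\varphi\le e^{2\beta}$.

\medskip\noindent\textbf{Away from $v$ the two laws are close.}
Since $L\ge2r$, we can choose a cube $Q$ with $(2r+1)^d$ vertices such that $\overline C\cap\Lambda_r(v)\subseteq Q\subseteq\overline C$. In particular $u\in Q$. Let $D$ be the set of vertices of $C\cap Q$ with no neighbor in $V\setminus Q$. A vertex of $C$ at distance less than $r$ from $v$ lies in $Q$ together with all its neighbors in $V$, so it belongs to $D$.

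No edge joins $D$ to $V\setminus Q$, and both $Q\setminus D$ and $Q\cap U$ are contained in $\partial Q$. Given the spins outside $D$, the spins in $Q$ therefore have law $\mu_Q^\psi$, for a boundary condition $\psi$ on $(Q\setminus D)\cup(Q\cap U)$. Changing the spins in $C\setminus D$ changes $\psi$ only at distance at least $r$ from $v$. Let $\overline\varphi$ be the conditional expectation of $\varphi$ under $\pi$ given the spins in $C\setminus D$. By~\eqref{eq:ssm}, any two values of $\overline\varphi$ differ by at most $e^{2\beta}|Q|be^{-ar}$. Since $\pi[\overline\varphi]=1$, it follows from~\eqref{eq:r} that
\begin{equation}\label{eq:phi}
|\overline\varphi-1|\le e^{2\beta}|Q|\,be^{-ar}\le\frac{|Q|}{2|C|}.
\end{equation}

\medskip\noindent\textbf{Freezing the spins near $v$.}
Define $h(\eta)=g(\sigma_Q,\eta_{V\setminus Q})$ for $\eta\in\Omega$, so that $\|g-h\|_\infty\le|Q|\Lip(g)$. The function $h$ does not depend on the spins in $D\cup\{u\}$. Fixing either $\sigma$ or $\sigma'$ outside $C$ thus turns $h$ into the same function of the spins in $C\setminus D$, whose values differ by at most $|C|\Lip(g)$. Let $\chi=e^h/\pi[e^h]$. Then $\pi[\chi]=1$ and $\chi\ge e^{-|C|\Lip(g)}\ge1-|C|\Lip(g)$, so
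\begin{equation}\label{eq:chi}
\pi\big[|\chi-1|\big]=2\pi\big[(1-\chi)_+\big]\le2|C|\Lip(g).
\end{equation}
Using $\log x\le x-1$ and then multiplying~\eqref{eq:phi} and~\eqref{eq:chi}, we get
\[
T_Ch(\sigma')-T_Ch(\sigma)=\log\pi[\varphi\chi]=\log\pi[\overline\varphi\chi]\le\pi\big[(\overline\varphi-1)(\chi-1)\big]\le|Q|\Lip(g).
\]
By (a), replacing $h$ with $g$ changes each of the two terms on the left by at most $|Q|\Lip(g)$. Hence $T_Cg(\sigma')-T_Cg(\sigma)\le3|Q|\Lip(g)=K\Lip(g)$.\qed

\section{A matching lower bound}\label{sec:lower}

We use two facts about the chain in equilibrium, both proved in Section~\ref{sec:aux}. The first says that clusters are small. We write $v\leftrightarrow B$ if the cluster of $v$ meets $B$.

\begin{lemma}\label{lem:clusters}
Under SSM, if $R\ge1$ and $\Lambda_R(v)\subseteq V$, then $\nu(v\leftrightarrow\partial\Lambda_R(v))\le n\,be^{-aR}$.
\end{lemma}

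The second says that an edge forgets the initial state at most exponentially fast.

\begin{lemma}\label{lem:memory}
There is a constant $c\in(0,1)$ with the following property. If $e\in E$ has an endpoint outside $U$ and $f(\sigma)=\IND(e\in M(\sigma))$, then $\Var_\mu(P^tf)\ge c^{2t}$ for all $t\ge1$.
\end{lemma}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $t=\tmix$. Since $\ell\ge2$, we have $|\Omega|\ge2$ and so $t\ge1$. We may therefore assume that $n$ is large, and also that $t\le\log n$. Put $R=\lceil\log^2n\rceil$ and $m=tR+1$. Then $V$ contains $N=\lceil\sqrt n\,\rceil$ disjoint cubes $B_i=\Lambda_m(v_i)$. For each $i$, choose an edge at $v_i$ and let $f_i$ be the indicator that it is monochromatic.

\medskip\noindent\textbf{Coupling with independent chains.}
Let $(X_j)$ be the SW dynamics with $X_0\sim\mu$. A subscript $x$ on $\Pr$, $\E$ or $\Var$ denotes conditioning on $X_0=x$. Let $(Y^i_j)$ be the SW dynamics on $B_i$ with no fixed spins, started from the restriction of $X_0$ and driven at each step by the restrictions of the same $\omega$ and $s$. Given $X_0$, the chains $Y^1,\dots,Y^N$ are independent.

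Let $\mathcal B$ be the event that, in one of the first $t$ steps of $X$, some $v$ with $\Lambda_R(v)\subseteq V$ satisfies $v\leftrightarrow\partial\Lambda_R(v)$. By stationarity and Lemma~\ref{lem:clusters}, for large $n$,
\begin{equation}\label{eq:bad}
\Pr(\mathcal B)\le tn^2be^{-aR}\le\frac1{32N}.
\end{equation}
Outside $\mathcal B$ we have $X_j=Y^i_j$ on $\Lambda_{m-jR}(v_i)$ for all $j\le t$. Indeed, suppose this holds for some $j<t$, and let $v\in\Lambda_{m-(j+1)R}(v_i)$. The two chains agree on $\Lambda_R(v)$, so they retain the same edges there. The cluster of $v$ does not reach $\partial\Lambda_R(v)$, so it is the same in both chains and avoids $U$. It thus receives the same color in both. Taking $j=t$, we conclude that $f_i(X_t)=f_i(Y^i_t)$ for all $i$ outside $\mathcal B$.

\medskip\noindent\textbf{Comparing two initial states.}
For $x,y\in\Omega$ define
\[
w_i=P^tf_i(x)-P^tf_i(y),\qquad F=\sum_{i=1}^Nw_if_i(X_t),\qquad H(x,y)=\sum_{i=1}^Nw_i^2.
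\]
Then $|w_i|\le1$ and $\E_x[F]-\E_y[F]=H(x,y)$. The variable $F$ differs by at most $N\IND_{\mathcal B}$ from $\sum_iw_if_i(Y^i_t)$, which has variance at most $N/4$ given $X_0$. Hence
\[
\Var_x(F)\le N/2+2N^2\Pr\nolimits_x(\mathcal B),
\]
and likewise for $y$. By the choice of $t$, the laws of $F$ under $\Pr_x$ and $\Pr_y$ are within total variation distance $1/2$. If $H=H(x,y)>0$, Chebyshev's inequality at the midpoint of the two means shows that this distance is at least $1-4(\Var_x(F)+\Var_y(F))/H^2$. In all cases, therefore,
\[
H(x,y)^2\le8\big(\Var_x(F)+\Var_y(F)\big)\le8N+16N^2\big(\Pr\nolimits_x(\mathcal B)+\Pr\nolimits_y(\mathcal B)\big).
\]
Now let $x$ and $y$ be independent samples from $\mu$. By~\eqref{eq:bad} we have $\E[H^2]\le9N$, so Lemma~\ref{lem:memory} gives
\[
3\sqrt N\;\ge\;\E[H]\;=\;2\sum_{i=1}^N\Var_\mu(P^tf_i)\;\ge\;2Nc^{2t}.
\]
Thus $c^{2t}\le\frac32n^{-1/4}$, and so $t\ge c_1\log n$.
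\end{proof}

\subsection{Proofs of the two equilibrium lemmas}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:clusters}]
Let $\Lambda=\Lambda_R(v)$, with edge set $E_\Lambda$. The wired random-cluster measure on subsets of $E_\Lambda$ is
\[
\rho(A)\;\propto\;p^{|A|}(1-p)^{|E_\Lambda\setminus A|}q^{k(A)},
\]
where $k(A)$ counts the clusters in $\Lambda$ that avoid $\partial\Lambda$. The FKG inequality~\cite[Theorem~3.8]{Grimmett} states that increasing events are positively correlated under $\rho$.

The event $\{v\leftrightarrow\partial\Lambda\}$ is increasing and depends only on $A\cap E_\Lambda$. Condition $\nu$ on the spins in $\partial\Lambda$, a set that contains $U\cap\Lambda$. Summing~\eqref{eq:ES} over the remaining variables, we see that $A\cap E_\Lambda$ then has law $\rho$ conditioned on a decreasing event, namely that no path joins two vertices of $\partial\Lambda$ with different spins. By FKG,
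\[
\nu(v\leftrightarrow\partial\Lambda)\le\rho(v\leftrightarrow\partial\Lambda)=\mu^1_\Lambda(\sigma_v=1)-\mu^2_\Lambda(\sigma_v=1),
\]
where $1$ and $2$ denote the constant boundary conditions on $\partial\Lambda$. The equality holds because in both cases the edges have law $\rho$, and $v$ takes the boundary color if $v\leftrightarrow\partial\Lambda$ and a uniform color otherwise. Now apply~\eqref{eq:ssm}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:memory}]
Given all other spins, a vertex outside $U$ takes each color with probability at least $\alpha=e^{-2d\beta}/q$. Hence $\alpha\le\mu[f]\le1-\alpha$. Let $\overline f=f-\mu[f]$. The event $e\in A$ has probability $p\,\mu[f]$ and forces $f=1$, so~\eqref{eq:psd} gives
\[
\mu[\overline f\,P\overline f]\ge p\,\mu[f]\,(1-\mu[f])^2\ge p\alpha^3=:c.
\]
Expand $\overline f$ in an orthonormal eigenbasis of $P$ in $L^2(\mu)$, with coefficients $\gamma_j$ and eigenvalues $\lambda_j$. Since $\sum_j\gamma_j^2\le1$, H\"older's inequality yields
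\[
\Var_\mu(P^tf)=\sum_j\gamma_j^2\lambda_j^{2t}\ge\Big(\sum_j\gamma_j^2\lambda_j\Big)^{2t}=\mu[\overline f\,P\overline f]^{2t}\ge c^{2t}.\qedhere
\]
\end{proof}

\end{document}
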